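\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The Optimal Trade-off Between Stages and Tests for Group Testing in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In group testing on a hypergraph, the defective set is an unknown edge of a known hypergraph, and a test tells whether a chosen pool contains a defective vertex. We study deterministic algorithms whose tests are grouped into $s$ stages. For hypergraphs with $m$ edges of size at most $d$, we prove that the worst-case number of tests is $\Theta(d^{1/s}\log m+d)$, with constants independent of $s$. This holds for $s\geq2$ and $m>d$, and for $s=1$ and $m\geq d^5$. The lower bound shows that no fixed number of stages matches full adaptivity, and for $s=1$ it closes a gap of order $\log d$. The upper bound improves the best known algorithm by a factor of $s$. We also show that for graphs the counting bound cannot always be reached in two stages, although three are known to suffice.
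\end{abstract}

\section{Introduction}\label{sec::intro}

Group testing goes back to Dorfman~\cite{dorfman}. A population $V$ contains an unknown set $S$ of defective elements. We may choose any pool $Q\subseteq V$ and learn whether it meets $S$, and we want to find $S$ with few such tests. In the classical problem $S$ can be any set of at most $d$ elements. In practice, social or geographical information often excludes most of these sets. Gonen, Langberg and Sprintson~\cite{gls} modelled this by a hypergraph $H=(V,E)$, known in advance, whose edges are the possible defective sets.

An \textit{$s$-stage} algorithm performs its tests in $s$ batches, and chooses each batch after seeing the outcomes of the earlier ones. One stage gives a \textit{non-adaptive} algorithm, and an unlimited number of stages gives an \textit{adaptive} one. All algorithms in this paper are deterministic, and all test outcomes are correct.

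Let $N_s(H)$ be the least number $N$ such that some $s$-stage algorithm identifies every edge of $H$ with at most $N$ tests in total. Put
$$
N_s(d,m)=\max_H N_s(H),
$$
where $H$ ranges over the hypergraphs with at most $m$ edges, each of size at most $d$.

In the classical problem, two stages are as good as full adaptivity up to a constant factor~\cite{dgv}. For general hypergraphs the number of stages needed for this was unknown. We answer the question by proving that
\begin{equation}\label{eq::main}
N_s(d,m)=\Theta\left(d^{1/s}\log m+d\right).
\end{equation}

\subsection{Previous results}

The classical theory is presented in~\cite{duhwang}. Probabilistic models with correlated defectives are treated in~\cite{niko,nikpey}. Here we deal only with the worst case.

For adaptive algorithms, the lower bound $\Omega(\log m+d)$ was proved in~\cite{gls}. For $d$-uniform hypergraphs, the same paper gives an algorithm with $O(\log m+d\log^2d)$ tests, and Vorobyev~\cite{vnote} reduced this to $\log_2m+2\sqrt{d\log_2m}+O(d)$.

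For one stage and large $m$, the known bounds~\cite{gls} are
$$
\Omega\left(\frac{d\log m}{\log d}\right)\leq N_1(d,m)\leq O(d\log m).
$$
The lower one comes from the bound on superimposed codes~\cite{dr82}. De Bonis~\cite{db2} proved non-adaptive lower bounds for other hypergraphs, which also lose a logarithmic factor.

The closest work to ours is that of De Bonis on few-stage algorithms. In~\cite{db1} she gave a 3-stage algorithm with $O(\sqrt d\log m+d)$ tests. In~\cite{db2} she showed that if $|A\setminus B|<b$ for all remaining edges $A,B$, then one stage of $O(\frac bp\log m+d)$ tests discards every edge with at least $p$ non-defective vertices. Repeating this step gives her $s$-stage algorithm and the bound
$$
N_s(d,m)=O\left(s\,d^{1/s}\log m+sd\right).
$$
To our knowledge, no lower bound beyond the adaptive one was known for any $s\geq2$. Thus even $N_2(d,m)=O(\log m+d)$ had not been ruled out.

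More is known about graphs. The counting bound $(1+o(1))\log_2m$ is attained in two stages for complete graphs~\cite{v19}, and in three stages for all graphs~\cite{vnote}.

\subsection{Outline}

Section~\ref{sec::pre} fixes the notation and describes what a single stage can guarantee. In Section~\ref{sec::alg}, we give an algorithm that proves the upper bound in~\eqref{eq::main}. The matching lower bound is derived in Section~\ref{sec::lower}, where Theorem~\ref{th::main} states~\eqref{eq::main} precisely and Table~\ref{table::comp} compares it with earlier bounds. In Section~\ref{sec::graphs}, we show that the three stages used in~\cite{vnote} cannot be reduced to two. Open questions are listed in Section~\ref{sec::conclusion}.

\section{Preliminaries}\label{sec::pre}

We write $\log$ for the logarithm to base 2 and $h$ for the binary entropy function. All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute.

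A test $Q$ is \textit{positive} on a set $A$ if $Q\cap A\neq\emptyset$. It \textit{separates} $A$ and $B$ if it is positive on exactly one of them. A list of tests splits a family of sets into \textit{outcome classes}: two sets are in the same class if no test separates them.

For $m>d$ and every $s$ we have~\cite{gls}
\begin{equation}\label{eq::trivial}
N_s(d,m)\geq\max(\log m,\,d).
\end{equation}
The first term is the counting bound. For the second, take all $d$-subsets of a $(d+1)$-set. Only individual tests are informative there, and $d$ of them are needed.

As in the hypergraph approach of~\cite{dvps,v19}, we do not require a stage to identify the defective set. We only require every outcome class to have a useful structure. The structure we need is concentration around one member.

\begin{lemma}\label{lem::stage}
Let $F$ be a family of subsets of $V$ with positive weights $w(A)$, and let $w(F)$ be their sum. Let $Q_1,\ldots,Q_T$ be independent random tests, and put
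$$
D(A,B)=\sum_{i=1}^T\Pr(Q_i\text{ separates }A\text{ and }B).
$$
Then there is a realization of these tests for which every outcome class $F'\subseteq F$ has a member $C$, called its center, with
\begin{equation}\label{eq::stage}
\sum_{A\in F'}w(A)\,e^{D(C,A)/2}\leq w(F).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem::stage}]
Two sets $A,B$ fall in the same class with probability at most $e^{-D(A,B)}$. Hence the sum
$$
\sum_{F'}\;\sum_{A,B\in F'}w(A)w(B)\,e^{D(A,B)}
$$
over all classes $F'$ has expectation at most $w(F)^2$. Fix a realization for which it is at most $w(F)^2$. By averaging, each class $F'$ has a member $C$ with
$$
\sum_{A\in F'}w(A)\,e^{D(C,A)}\leq\frac{w(F)^2}{w(F')}.
$$
The Cauchy--Schwarz inequality now gives~\eqref{eq::stage}.
\end{proof}

Our random tests have a random density. For $K\subseteq V$ and a real $b>0$, define the distribution $\cQ(K,b)$ as follows. Draw $\rho>0$ with probability density $be^{-b\rho}$, and then include each vertex of $V\setminus K$ independently with probability $1-e^{-\rho}$. Such a test misses a set $A\subseteq V\setminus K$ with probability $b/(b+|A|)$. Therefore it separates $A,B\subseteq V\setminus K$ with probability
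\begin{equation}\label{eq::sigma}
\sigma_b(A,B)=\left(\frac bx-\frac bz\right)+\left(\frac by-\frac bz\right),
\end{equation}
where $x=b+|A|$, $y=b+|B|$ and $z=b+|A\cup B|$. We also put
$$
\kappa_b(B)=\frac{(b+|B|)^2}{b}.
$$
Roughly, $\kappa_b(B)$ is the number of such tests needed to notice one extra vertex in the presence of $B$.

\begin{lemma}\label{lem::tech}
Let $A,B$ be finite sets, $b>0$, $r\geq1$ and $\sigma=\sigma_b(A,B)$.
\begin{enumerate}
\item[(a)] If $b'=\min(b+|A|,\,rb)^2/(rb)$, then
$$
\kappa_{b'}(B\setminus A)\leq\frac4r\,e^{3r\sigma}\,\kappa_b(B).
$$
\item[(b)] If $A\neq B$ and $\kappa_b(B)\leq r$, then $\sigma\geq1/(2r)$.
\item[(c)] If $|A|\geq b$ and $|B|\leq b/2$, then $\sigma\geq1/6$.
\item[(d)] If $|A|\leq b$ and $|B\setminus A|\geq b/4$, then $\sigma\geq1/18$.
\end{enumerate}
\end{lemma}

The proof is a calculation, which we give in the Appendix.

\section{Algorithm with $s$ stages}\label{sec::alg}

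\begin{theorem}\label{th::upper}
For all $s,d\geq1$ and $m\geq2$,
$$
N_s(d,m)=O\left(d^{1/s}\log m+d\right).
$$
\end{theorem}

Each stage produces a guess for the defective edge. Following De Bonis~\cite{db2}, we remove the vertices of the guess from later pools, so that these pools can be denser, and we test the removed vertices individually. Her algorithm spends a multiple of $\log m$ tests in every stage to make sure that every guess is accurate. We allow poor guesses and bound only their total error over all stages. This is done with multiplicative weights, a standard tool of online learning~\cite{lw}.

\begin{proof}[Proof of Theorem~\ref{th::upper}]
Since $d^{1/d}\leq2$, we may assume that $s\leq d$. Put
$$
L=\ln m,\qquad r=4e^8d^{1/s},
$$
$$
T=\lceil rL/s\rceil,\qquad T'=\lfloor4rL\rfloor+1.
$$
Before stage $j$ the algorithm holds a family $E_j\subseteq E$ with weights $w_j$, a set $K_j$ of removed vertices, and two numbers $b_j$ and $\beta_j$. The number $b_j$ controls the density of the pools, and $\beta_j$ limits the growth of $K_j$. At the start, $E_1=E$, all weights are 1, $K_1=\emptyset$ and $b_1=d$. The number $\beta_1$ is the smallest of $T,2T,4T,\ldots$ that is at least $d$.

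Stage $j$ consists of the following steps.
\begin{enumerate}
\item If $j<s$, consider $T$ random tests from $\cQ(K_j,b_j)$ together with $\beta_j$ random tests from $\cQ(K_j,\beta_j)$. If $j=s$, consider $T'$ random tests from $\cQ(K_s,b_s)$. Let $D_j$ be the corresponding function $D$.
\item Perform a fixed realization of these tests, given by Lemma~\ref{lem::stage} for $E_j$ and $w_j$. Let $E_{j+1}$ be the class that matches the outcomes and let $C_j$ be its center. Put $A_j=C_j\setminus K_j$, and for $A\in E_{j+1}$ put
$$
w_{j+1}(A)=w_j(A)\,e^{D_j(C_j,A)/2}.
$$
\item If $j<s$ and $|A_j|\leq\beta_j$, \textit{accept} the guess:
\begin{gather*}
K_{j+1}=K_j\cup A_j,\qquad \beta_{j+1}=\max(\beta_j/2,\,T),\\
b_{j+1}=\min(b_j+|A_j|,\,rb_j)^2/(rb_j).
\end{gather*}
\item If $j<s$ and $|A_j|>\beta_j$, \textit{reject} the guess:
$$
K_{j+1}=K_j,\qquad b_{j+1}=b_j,\qquad\beta_{j+1}=2\beta_j.
$$
\end{enumerate}
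In stage $s$ we also test every vertex of $K_s$ individually. The output is the union of $A_s$ and the set of defective vertices in $K_s$.

Fix the defective edge $S$ and put
$$
B_j=S\setminus K_j,\quad\sigma_j=\sigma_{b_j}(A_j,B_j),\quad\tau_j=\sigma_{\beta_j}(A_j,B_j).
$$
The edge $S$ belongs to every $E_j$. By~\eqref{eq::stage} the total weight never increases, so $w_{s+1}(S)\leq m$. Taking logarithms, we get
\begin{equation}\label{eq::regret}
\sum_{j<s}(T\sigma_j+\beta_j\tau_j)+T'\sigma_s\leq2L.
\end{equation}
Let $J$ be the set of rejecting stages. The theorem rests on two consequences of~\eqref{eq::regret}.

\begin{proposition}\label{pr::reject}
$\sum_{j\in J}\beta_j\leq18L$.
\end{proposition}

\begin{proposition}\label{pr::kappa}
$\kappa_{b_s}(B_s)\leq r$.
\end{proposition}

Assume them for now. If $A_s\neq B_s$, then Proposition~\ref{pr::kappa} and Lemma~\ref{lem::tech}(b) give $T'\sigma_s\geq T'/(2r)>2L$, contrary to~\eqref{eq::regret}. Hence $A_s=S\setminus K_s$, and the output is $S$.

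To count the tests, put $\Sigma=\sum_{j\leq s}\beta_j$. An accepting stage has $\beta_{j+1}\leq\beta_j/2+T/2$, because $\beta_j\geq T$. A rejecting stage has $\beta_{j+1}=\beta_j/2+3\beta_j/2$. Summing over $j<s$ and using Proposition~\ref{pr::reject}, we obtain
$$
\Sigma\leq2\beta_1+sT+54L.
$$
Moreover, $|K_s|\leq\Sigma$, $\beta_1\leq T+2d$ and $sT\leq rL+d$. The number of tests is therefore at most
$$
sT+2\Sigma+T'=O(rL+d),
$$
as required. It remains to prove the propositions.

\begin{proof}[Proof of Proposition~\ref{pr::reject}]
We assign to each $j\in J$ a stage $i<s$ with $\beta_i\tau_i\geq\beta_j/9$, in such a way that no stage is used twice. The claim then follows from~\eqref{eq::regret}.

Let $j\in J$ and $\beta=\beta_j$, so that $|A_j|>\beta$. If $|B_j|\leq\beta/2$, then $\tau_j\geq1/6$ by Lemma~\ref{lem::tech}(c), and we take $i=j$.

Suppose that $|B_j|>\beta/2$. Since $\beta<|A_j|\leq d\leq\beta_1$, there is a last stage $i<j$ with $\beta_i>\beta$. All the numbers $\beta_1,\beta_2,\ldots$ have the form $2^kT$, and consecutive ones differ by a factor of at most 2. Hence $\beta_i=2\beta$, $\beta_{i+1}=\beta$, and stage $i$ accepts. In particular, $|A_i|\leq\beta_i$. Also
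$$
|B_i\setminus A_i|=|B_{i+1}|\geq|B_j|>\beta_i/4.
$$
By Lemma~\ref{lem::tech}(d), $\beta_i\tau_i\geq2\beta/18=\beta/9$.

The first case uses only rejecting stages and the second only accepting ones. In the second case $i$ determines $j$, because $j+1$ is the first index after $i$ at which the value $\beta_i$ occurs again. So no stage is used twice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr::kappa}]
Write $\kappa_j=\kappa_{b_j}(B_j)$. Then $\kappa_1\leq4d$. A rejecting stage leaves this quantity unchanged. In an accepting stage $B_{j+1}=B_j\setminus A_j$, so Lemma~\ref{lem::tech}(a) gives
$$
\kappa_{j+1}\leq\frac4r\,e^{3r\sigma_j}\kappa_j.
$$
By~\eqref{eq::regret}, $r\sum_{j<s}\sigma_j\leq2rL/T\leq2s$. By Proposition~\ref{pr::reject}, $|J|\leq18L/T\leq18s/r$. Thus
$$
\kappa_s\leq4d\,e^{6s}\left(\frac4r\right)^{s-1}\left(\frac r4\right)^{18s/r}.
$$
Since $\ln(r/4)\leq r/(4e)$, the last factor is at most $e^{2s}$. We conclude that $\kappa_s\leq r\cdot d\,e^{8s}(4/r)^s=r$.
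\end{proof}

This completes the proof of Theorem~\ref{th::upper}.
\end{proof}

\section{Lower bound for $s$ stages}\label{sec::lower}

\begin{theorem}\label{th::lower}
Let $s,\ell\geq1$ and $d\geq8^s$ be integers. There is a hypergraph $H$ with at most $d^{4s}2^{8s\ell}$ edges, each of size at most $d$, such that
$$
N_s(H)>s\ell\left(\frac{d^{1/s}}8-1\right).
$$
\end{theorem}

An edge of $H$ will be a union of sets of decreasing sizes, which we call masks. In each stage the adversary commits to one more mask, chosen so that it hides the smaller masks still to come. That a set of $k$ vertices can hide many others follows from the counting argument used for list-decoding superimposed codes~\cite{dr83}. To keep the number of edges small, we retain only a random sample of the masks, much as in Newman's theorem~\cite{newman}.

\begin{proof}[Proof of Theorem~\ref{th::lower}]
Let $V$ have $n=d\,4^\ell$ vertices. For $W,X\subseteq V$ and a list of tests $\cT$, let $W[X,\cT]$ be the set of vertices of $W$ that lie in no test of $\cT$ that is negative on $X$.

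\begin{proposition}\label{pr::masks}
For every integer $k\geq1$ there is a family $\cM_k$ of at most $2\cdot4^\ell n^2$ nonempty subsets of $V$, each of size at most $k$, with the following property. If $(|W|/n)^k\geq4^{-\ell}$ and $\cT$ is a list of $T<n$ tests, then some $X\in\cM_k$ satisfies $X\subseteq W$ and
\begin{equation}\label{eq::hide}
\bigl|W[X,\cT]\bigr|^k\geq2^{-T-1}|W|^k.
\end{equation}
\end{proposition}

We first derive the theorem. A \textit{mask} is a member of $\cM_k$ for some $k\in\{1,2,4,\ldots\}$ with $k\leq d/2$. There are at most $d/2$ such values of $k$, so there are at most $d^3\,64^\ell$ masks. The edges of $H$ are all sets of size at most $d$ of the form
$$
X_1\cup\dots\cup X_s\cup\{v\},
$$
where $X_1,\ldots,X_s$ are masks, not necessarily distinct, and $v\in V$. Their number is at most $(d^3\,64^\ell)^sn\leq d^{4s}2^{8s\ell}$. Note that a union of between 1 and $s$ masks is an edge whenever its size is at most $d$.

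Put $N=s\ell(d^{1/s}/8-1)$, and suppose that an $s$-stage algorithm identifies every edge with at most $N$ tests. Since $d^{1-1/s}\geq8^{s-1}\geq s$, we have $N<\ell d<n$.

Let $k_1$ be the power of two in $(d/4,d/2]$, and put $W_1=V$ and $U_1=\emptyset$. For $j=1,\ldots,s+1$ the adversary maintains an integer $k_j$ and sets $W_j,U_j$ with these properties.
\begin{enumerate}
\item[(i)] The integer $k_j\geq1$ is a power of two, $k_j\leq k_1$, and $(|W_j|/n)^{k_j}\geq4^{-\ell}$.
\item[(ii)] The set $U_j$ is a union of $j-1$ masks, and $|U_j|\leq2(k_1-k_j)$.
\item[(iii)] For every $Y\subseteq W_j$, the set $U_j\cup Y$ agrees with all answers given before stage $j$.
\end{enumerate}
They hold for $j=1$. Suppose that they hold for some $j\leq s$, and that the algorithm asks a list $\cT_j$ of $T_j$ tests in stage $j$. The earlier answers agree with an edge, namely with $U_j$ if $j>1$. Therefore $T_1+\dots+T_j\leq N<n$.

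The adversary takes the mask $X_j\in\cM_{k_j}$ given by Proposition~\ref{pr::masks} for $W_j$ and $\cT_j$. It sets
$$
U_{j+1}=U_j\cup X_j,\qquad W_{j+1}=W_j[X_j,\cT_j],
$$
and answers the tests of $\cT_j$ according to $U_{j+1}$. It also sets $k_{j+1}=k_j/r_j$, where $r_j$ is the power of two with
$$
1+T_j/\ell<r_j\leq2(1+T_j/\ell).
$$
Thus $r_j\geq2$ and $r_j\geq(T_j+1)/\ell$.

We check the three properties for $j+1$. By the inequality of arithmetic and geometric means,
$$
r_1\cdots r_j\leq2^s\left(1+\frac N{s\ell}\right)^s=\frac d{4^s}<k_1,
$$
so $k_{j+1}$ is an integer power of two. By~\eqref{eq::hide},
$$
\left(\frac{|W_{j+1}|}n\right)^{k_{j+1}}\geq\left(2^{-T_j-1}4^{-\ell}\right)^{1/r_j}\geq2^{-\ell}\cdot2^{-\ell}.
$$
This gives (i). Property (ii) follows from $|X_j|\leq k_j\leq2(k_j-k_{j+1})$. For (iii), let $Y\subseteq W_{j+1}$. Then $X_j\cup Y\subseteq W_j$, so $U_{j+1}\cup Y$ agrees with the answers given before stage $j$. A test of stage $j$ with a positive answer meets $U_{j+1}$. A test with a negative answer misses $U_{j+1}$, hence misses $X_j$, and so misses $W_{j+1}$ as well. This proves (iii).

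After stage $s$ we have $|W_{s+1}|\geq4^{-\ell}n=d$ by (i), and $|U_{s+1}|<d$ by (ii). Choose $v\in W_{s+1}\setminus U_{s+1}$. The sets $U_{s+1}$ and $U_{s+1}\cup\{v\}$ are distinct edges, and by (iii) both agree with all the answers. This is a contradiction.

\begin{proof}[Proof of Proposition~\ref{pr::masks}]
Fix $W$ and $\cT$. Split the $k$-tuples in $W^k$ into at most $2^T$ classes according to the outcomes of $\cT$ on their sets of entries. Call a tuple \textit{good} if its class has at least $2^{-T-1}|W|^k$ members. At least half of the tuples in $W^k$ are good.

Let $X$ be the set of entries of a good tuple. Every tuple in the same class misses all tests that are negative on $X$, so all its entries lie in $W[X,\cT]$. Hence $X$ satisfies~\eqref{eq::hide}.

A uniformly random tuple of $V^k$ is good with probability at least $4^{-\ell}/2$. Among $2\cdot4^\ell n^2$ independent tuples, none is good with probability at most $e^{-n^2}$. The number of pairs $(W,\cT)$ is at most $2^{n^2+1}<e^{n^2}$. So some sample contains a good tuple for every admissible pair. Let $\cM_k$ consist of the sets of entries of its tuples.
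\end{proof}

This completes the proof of Theorem~\ref{th::lower}.
\end{proof}

Theorems~\ref{th::upper} and~\ref{th::lower} together give the main result.

\begin{theorem}\label{th::main}
Let $s,d\geq1$ and $m>d$. If $s=1$, assume also that $m\geq d^5$. Then
$$
N_s(d,m)=\Theta\left(d^{1/s}\log m+d\right).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::main}]
By Theorem~\ref{th::upper} and~\eqref{eq::trivial}, it is enough to prove $N_s(d,m)=\Omega(d^{1/s}\log m)$. If $d<2^{8s}$, then $d^{1/s}<256$ and~\eqref{eq::trivial} suffices. Assume that $d\geq2^{8s}$.

If $m<d^{5s}$, then $s\geq2$ and
$$
d^{1/s}\log m<5s\sqrt d\log d\leq\sqrt d\log^2d=O(d),
$$
so~\eqref{eq::trivial} suffices again.

If $m\geq d^{5s}$, take $\ell=\lfloor(\log m)/(40s)\rfloor\geq1$. Then $d^{4s}2^{8s\ell}\leq m^{4/5}m^{1/5}=m$. Also $s\ell\geq(\log m)/80$ and $d^{1/s}/8-1\geq d^{1/s}/16$. Theorem~\ref{th::lower} now gives $N_s(d,m)>d^{1/s}(\log m)/1280$.
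\end{proof}

Table~\ref{table::comp} shows the orders of the old and new bounds.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
\caption{Order of $N_s(d,m)/\log m$ for large $m$}
\label{table::comp}
\centering
\begin{tabular}{||c||c|c|c|c||}
\hline
stages & 1 & 2 & $s\geq2$ & $\lceil\log d\rceil$\\
\hline
old lower bound & $d/\log d$ & 1 & 1 & 1\\
\hline
old upper bound & $d$ & $\sqrt d$ & $s\,d^{1/s}$ & $\log d$\\
\hline
new (tight) & $d$ & $\sqrt d$ & $d^{1/s}$ & 1\\
\hline
\end{tabular}
\end{table}

In particular, the algorithm of~\cite{db2} has the optimal order for every fixed $s$. For $m\geq2^d$, the number of stages needed to bring the number of tests down to $O(\log m)$ is $\Theta(\log d)$, in contrast with two stages in the classical problem. Our hard hypergraphs are not complete, so the case $s=1$ does not close the $\log d$ gap for superimposed codes.

\section{Two stages for graphs}\label{sec::graphs}

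For $d=2$ the remaining question concerns the leading constant. The next theorem shows that the 3-stage algorithm of~\cite{vnote} uses the least possible number of stages. We have not optimized the constant.

\begin{theorem}\label{th::graphs}
There are graphs $G$ with arbitrarily many edges such that
$$
N_2(G)>1.003\log|E(G)|.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::graphs}]
Let $n$ be large, $\lambda=\log n$ and $N=\lfloor1.004\lambda\rfloor$. Take a vertex $u$ and sets $V_1,V_2$, all disjoint, with $|V_1|=n$ and $|V_2|=\lceil n^{3/5}\rceil$. The graph $G$ is the union of three graphs. The first is the star $G_0$ joining $u$ to all of $V_1$. The other two are supplied by the following propositions.

\begin{proposition}\label{pr::G1}
There is a graph $G_1$ on $V_1$ with $(1/2+o(1))n\lambda$ edges such that, uniformly in $Q\subseteq V_1$, the fraction of its edges that miss $Q$ is $(1-|Q|/n)^2+o(1)$.
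\end{proposition}

\begin{proposition}\label{pr::G2}
There is a graph $G_2$ on $V_2$ with at most $n$ edges and the following property. Take any $N$ tests and any $T\leq\lambda/3$. Let $\cP$ be a largest outcome class of the first $T$ tests among all pairs of vertices of $V_2$. Then $\cP$ contains two edges of $G_2$ that none of the $N$ tests separates.
\end{proposition}

Since $|E(G)|=n^{1+o(1)}$, it is enough to prove $N_2(G)>N$. Suppose that a 2-stage algorithm uses at most $N$ tests, of which $T$ are in the first stage.

Assume first that $T\leq\lambda/3$, and let $\cP$ be a largest outcome class of the first stage among the pairs in $V_2$. By Proposition~\ref{pr::G2}, this class contains edges of $G_2$. The second stage is the same for all of them and has at most $N-T$ tests. Proposition~\ref{pr::G2}, applied to the tests of both stages padded with empty tests, shows that two of these edges are never separated. Hence $T>\lambda/3$.

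Now let the defective edge be uniformly distributed in $G_a$, where $a\in\{0,1\}$. Let $q_{a,i}$ be the probability that the $i$th test of the first stage is negative. Both graphs have at least $n$ edges, and each outcome class of the first stage contains at most $2^{N-T}$ edges. Comparing entropies gives
\begin{equation}\label{eq::entropy}
\lambda\leq\sum_{i=1}^Th(q_{a,i})+N-T,\qquad a=0,1.
\end{equation}
If the $i$th test contains at most $3n/8$ vertices of $V_1$, then $q_{0,i}\geq5/8$ or $q_{0,i}=0$. Otherwise $q_{1,i}\leq25/64+o(1)<0.4$ by Proposition~\ref{pr::G1}. In both cases
$$
h(q_{0,i})+h(q_{1,i})\leq1+h(0.4)<1.971.
$$
Adding the two inequalities~\eqref{eq::entropy}, we get $2\lambda\leq2N-0.029\,T$. Since $T>\lambda/3$, this gives $N>1.0048\lambda$, a contradiction.

\begin{proof}[Proof of Proposition~\ref{pr::G1}]
Include each pair independently with probability $\lambda/n$. The number of edges that miss $Q$ is binomial with mean $\binom{n-|Q|}2\lambda/n\leq n\lambda/2$. By the Chernoff bound, it differs from its mean by more than $n\lambda^{2/3}$ with probability at most $2\exp(-n\lambda^{1/3}/2)=o(2^{-n})$. Take the union bound over all $Q$, including the empty set.
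\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr::G2}]
Include each pair independently with probability $p=n^{-1/5}$. With probability $1-o(1)$ there are at most $n$ edges.

Fix the tests, $T$ and $\cP$. Then $|\cP|\geq2^{-T}n^{6/5}/3$. The last $N-T$ tests split $\cP$ into at most $2^{-T}n^{1.004}$ parts. Cut each part into as many disjoint groups of $g=\lfloor n^{0.19}\rfloor$ pairs as possible. At most $2^{-T}n^{1.194}=o(|\cP|)$ pairs are left over, so there are at least $|\cP|/(2g)$ groups.

Since $g\to\infty$ and $gp\to0$, each group contains at least two edges with probability $(1/2+o(1))(gp)^2$, independently of the other groups. The probability that no group does is at most $\exp(-\Omega(|\cP|gp^2))$, and
$$
|\cP|\,gp^2=\Omega(2^{-T}n^{0.99})=\Omega(n^{0.65}).
$$
Only the intersections of the tests with $V_2$ matter, so there are $2^{O(n^{0.6}\log n)}$ choices of the tests, $T$ and $\cP$. The union bound finishes the proof.
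\end{proof}

This completes the proof of Theorem~\ref{th::graphs}.
\end{proof}

\section{Conclusion}\label{sec::conclusion}

We have determined, up to an absolute constant factor, the worst-case number of tests for $s$-stage group testing in hypergraphs. We have also shown that the number of stages needed to attain the counting bound on all graphs is exactly three.

Two questions remain. For $d\geq3$, we do not know the least number of stages that allows $(1+o(1))\log m$ tests as $m\to\infty$. Theorem~\ref{th::main} shows only that it is $\Omega(\log d)$. It would also be interesting to find the corresponding trade-off for randomized algorithms that may err with small probability.

\appendix

\begin{proof}[Proof of Lemma~\ref{lem::tech}]
Let $x,y,z$ be as in~\eqref{eq::sigma}, and put
$$
p=|B\setminus A|=z-x,\qquad q=|A\setminus B|=z-y.
$$
Note that $p<y$. Both brackets in~\eqref{eq::sigma} are nonnegative and $z\geq x$, so
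\begin{equation}\label{eq::app1}
\frac by\leq\frac bz+\sigma\leq\frac bx+\sigma.
\end{equation}
We also claim that
\begin{equation}\label{eq::app2}
\frac{xy\sigma}b=\frac{yp+xq}z\geq\frac p2.
\end{equation}
The equality is a restatement of~\eqref{eq::sigma}. The inequality is clear if $y\geq z/2$. If $y<z/2$, then $q>z/2$ and $x=z-p>z/2$, whence $xq/z>z/4>y/2>p/2$.

(a) Put $u=\min(x,rb)$, so that $b'=u^2/(rb)$. Then
$$
\sqrt{\frac{r\,\kappa_{b'}(B\setminus A)}{\kappa_b(B)}}
=\frac{\sqrt{rb}}y\cdot\frac{b'+p}{\sqrt{b'}}
=\frac uy+\frac{rbp}{uy}.
$$
By~\eqref{eq::app1}, the first term is at most $u/x+u\sigma/b\leq1+r\sigma$. If $u=x$, the second term is at most $2r\sigma$ by~\eqref{eq::app2}. If $u=rb$, it equals $p/y<1$. In both cases the sum is at most $2+3r\sigma\leq2e^{3r\sigma/2}$. Squaring gives (a).

(b) If $A\not\subseteq B$, then $z\geq y+1$ and $\sigma\geq b/y-b/(y+1)$. If $A\subsetneq B$, then $z=y$ and $x\leq y-1$, so $\sigma\geq b/(y-1)-b/y$. In both cases
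$$
\sigma\geq\frac b{y(y+1)}.
$$
For $y\geq1$ this is at least $1/(2\kappa_b(B))\geq1/(2r)$. For $y<1$ the set $B$ is empty and $y=b$, so $\sigma\geq1/(b+1)>1/2\geq1/(2r)$.

(c) Here $x\geq2b$ and $y\leq3b/2$. By~\eqref{eq::app1}, $\sigma\geq2/3-1/2=1/6$.

(d) The first bracket in~\eqref{eq::sigma} equals $bp/(x(x+p))$, which increases with $p$ and decreases with $x$. Substituting $p=b/4$ and $x=2b$ gives $\sigma\geq1/18$.
\end{proof}

\end{document}
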